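\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ze}{\zeta}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Nonlinear interpolation and Fermat's equation]
{Nonlinear interpolation and Fermat's equation\\
in spaces of pseudocontinuable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
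\keywords{Star-invariant subspace, pseudocontinuation, interpolation, Fermat equation, Riemann--Hilbert problem, capacity}
\subjclass[2020]{30H10, 30H15, 30J05, 30E25, 32U20}

\begin{document}
\begin{abstract}
Dyakonov asked whether Fermat's last theorem holds in the star-invariant subspaces $K^p_\theta$ of the Hardy spaces. We show that it fails for every exponent, even among functions of any prescribed finite smoothness in $K^2_B$, with $B$ an interpolating Blaschke product. We then prove that the pseudocontinuable maps into any projective manifold $V$ have the same traces on Blaschke sequences as arbitrary maps of bounded type, and we determine which systems of homogeneous relations can hold in a star-invariant subspace. These last results are derived from a nonlinear version of Szeg\H o's theorem. Given a measurable family of compact sets $E_\zeta\subset V$, the boundary value problem $F(\zeta)\in E_\zeta$ has solutions of bounded type with every prescribed value $F(0)$ if and only if the logarithm of the capacity of $E_\zeta$ is integrable over the circle.
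\end{abstract}

\maketitle

\section{Introduction and results}

Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ the Lebesgue probability measure on $\T$. Functions in the Hardy spaces $H^p$ are identified with their boundary values; our reference for these spaces is \cite{G}. An inner function $\theta$ gives rise to the {\it star-invariant subspaces}
$$K^p_\theta:=\{f\in H^p:\ \wt f:=\ov z\ov f\theta\in H^p\},\qquad 1\le p\le\infty.$$
Their elements are called {\it pseudocontinuable}, because they are the $H^p$ functions that share their boundary values with a meromorphic function of bounded type in the exterior disk \cite{DSS}.

This paper is about how far pseudocontinuability restricts the values that functions can take. In the linear setting, a good deal is known. If $B$ is a Blaschke product with zero sequence $\mathcal Z=\{z_j\}$, then $H^p=K^p_B\oplus BH^p$ for $1<p<\infty$, and so the two spaces have the same traces on $\mathcal Z$:
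\begin{equation}\label{eq:lin}
K^p_B\big|_{\mathcal Z}=H^p\big|_{\mathcal Z}.
\end{equation}
Restrictions appear once regularity is required. They were described by Dyakonov \cite{D22} when $B$ is {\it interpolating}, that is, when $\inf_j|B'(z_j)|(1-|z_j|)>0$. We shall use the following case of his result (see \cite[Theorem 1.1(a) and Section 3]{D22}, which build on \cite{D93}). Here $\Lambda^\alpha$ is the Lipschitz--Zygmund class of order $\alpha>0$ on $\T$.

\begin{tha}
Let $B$ be an interpolating Blaschke product with zeros $\{z_j\}$. A function $f\in K^2_B$ lies in $\Lambda^\alpha$ if and only if $|\wt f(z_j)|=O((1-|z_j|)^\alpha)$.
\end{tha}

Much less is known when several pseudocontinuable functions are tied by a nonlinear equation. The test case, proposed by Dyakonov in 2010 and published as \cite[Problem 2]{D14}, is to prove or disprove {\it Fermat's last theorem for $K^p_\theta$}. This is the statement that, for $n\ge3$, each solution of
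\begin{equation}\label{eq:fermat}
f^n+g^n=h^n,\qquad f,g,h\in K^p_\theta,
\end{equation}
is {\it trivial}, in the sense that $f,g,h$ span a space of dimension at most one. It is true when $\theta$ is a finite Blaschke product, since the functions are then rational. The strongest results so far are due to Garcia \cite{Ga1,Ga2}. They involve the {\it boundary spectrum} of $\theta$, the set of points of $\T$ across which $\theta$ has no analytic continuation.

\begin{thb}
All solutions of \eqref{eq:fermat} are trivial if $n=3$ and the boundary spectrum of $\theta$ has at most one point, or if $n\ge4$ and the boundary spectrum has logarithmic capacity zero. The same holds for the equation of any smooth plane curve of degree $n$.
\end{thb}

Our first theorem solves the problem in the negative, and does so within the spaces of Theorem A. We write $[x]=[x_0:\dots:x_N]$ for the point of $\PP^N$ determined by a nonzero $x\in\C^{N+1}$. A {\it projective manifold} is a connected closed complex submanifold of $\PP^N$ of positive dimension; those of dimension one are the {\it smooth projective curves}.

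\begin{thm}\label{thm:fermat}
Let $X\subset\PP^N$ be a smooth projective curve and let $\alpha>0$. There exist an interpolating Blaschke product $B$, with boundary spectrum of measure zero, and functions $f_0,\dots,f_N\in K^2_B\cap\Lambda^\alpha$ such that $[f_0:\dots:f_N]$ is a nonconstant map of $\D$ into $X$. In particular, Fermat's last theorem for $K^p_\theta$ fails for every $n\ge3$ and every $p\in[1,\infty]$.
\end{thm}

For the Fermat cubic, the boundary spectrum can be taken to have two points, so the first part of Theorem B is sharp; see the remark closing Section 3.

Once solutions are known to exist, one can ask what they interpolate. Let $V\subset\PP^N$ be a projective manifold, and let $\dist$ denote the Fubini--Study distance. A holomorphic map $F:\D\to V$ is of {\it bounded type} if there is a nonzero $f\in(H^\infty)^{N+1}$, called a {\it lift} of $F$, with $F=[f]$ off the zeros of $f$. Such a map has boundary values a.e. on $\T$. We call $F$ {\it pseudocontinuable} if it has a lift whose components all lie in one space $K^\infty_\theta$. For a Blaschke product $B$, we write $F\equiv G\pmod B$ if $F$ and $G$ have the same $(k-1)$-jet at each zero of $B$ of multiplicity $k$. Finally, $F$ is {\it Zariski dense} if every homogeneous polynomial vanishing on $F(\D)$ vanishes on $V$.

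The next result is the nonlinear counterpart of \eqref{eq:lin}. It holds for every $V$.

\begin{thm}\label{thm:interp}
Let $V$ be a projective manifold, $F_0:\D\to V$ a map of bounded type, and $B$ a Blaschke product. Then there is a pseudocontinuable, Zariski dense map $F:\D\to V$ with $F\equiv F_0\pmod B$. It can be taken arbitrarily close to $F_0$ on a given compact subset of $\D$. In addition, given measurable $\Phi:\T\to V$ and $\rho:\T\to(0,1]$ with $\log\rho\in L^1$, one can arrange that
\begin{equation}\label{eq:near}
\dist(F(\ze),\Phi(\ze))\le\rho(\ze)\quad\text{a.e. on }\T.
\end{equation}
\end{thm}

The hypothesis on $\rho$ cannot be weakened. If it fails, Jensen's inequality applied to the functions $f_ig_j-f_jg_i$ shows that two maps $[f]$ and $[g]$ of bounded type satisfying \eqref{eq:near} coincide. Also, in contrast to \eqref{eq:lin}, the inner function $\theta$ associated with $F$ cannot be fixed in advance, as Theorem B shows.

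The homogeneous polynomial relations among holomorphic functions $f_0,\dots,f_N$ on $\D$ always generate a prime ideal. It turns out that pseudocontinuability adds no further restriction.

\begin{cor}\label{cor:ideal}
For every homogeneous prime ideal $\mathfrak p\subset\C[x_0,\dots,x_N]$, there are an inner function $\theta$ and $f_0,\dots,f_N\in K^\infty_\theta$ such that a homogeneous polynomial $P$ satisfies $P(f_0,\dots,f_N)=0$ if and only if $P\in\mathfrak p$.
\end{cor}

Theorem \ref{thm:interp} will be obtained from a solvability criterion for the general Riemann--Hilbert problem
\begin{equation}\label{eq:RH}
F(\ze)\in E_\ze\quad\text{for almost all }\ze\in\T.
\end{equation}
Here $\{E_\ze\}$ is a {\it measurable family} of nonempty compact subsets of $V$, meaning that $\ze\mapsto E_\ze$ is measurable for the Hausdorff metric or, equivalently, that $\dist(y,E_\ze)$ is measurable in $\ze$ for each $y\in V$. By a {\it solution} of \eqref{eq:RH} we always mean a map $F:\D\to V$ of bounded type.

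For a homogeneous polynomial $P$ of degree $k$, put $|P|([x]):=|P(x)|/|x|^k$ and $\|P\|_E:=\sup_E|P|$. The {\it projective capacity} of a compact set $E\subset V$ (see \cite{A,GZ}) is
\begin{equation}\label{eq:cap}
\capa E:=\inf_P\left(\|P\|_E/\|P\|_V\right)^{1/\deg P},
\end{equation}
where $P$ runs over the nonconstant homogeneous polynomials with $\|P\|_V>0$. It vanishes exactly when $E$ is pluripolar.

\begin{thm}\label{thm:RH}
Let $\{E_\ze\}$ be a measurable family of nonempty compact subsets of a projective manifold $V$. The following are equivalent.
\par{\rm (a)} $\int_\T\log\capa E_\ze\,dm(\ze)>-\infty$.
\par{\rm (b)} For every map $F_0:\D\to V$ of bounded type and every Blaschke product $B$, the map $F_0$ is a locally uniform limit of Zariski dense solutions $F$ of \eqref{eq:RH} with $F\equiv F_0\pmod B$.
\par{\rm (c)} Every point of $V$ is the value at $0$ of a solution of \eqref{eq:RH}.
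\par{\rm (d)} The values at $0$ of the solutions of \eqref{eq:RH} form a nonpluripolar set.
\end{thm}

Several classical theorems are contained in the case $V=\PP^1$. If $E_\ze$ is the circle $\{|w|=r(\ze)\}$, then (a) reads $\log r\in L^1$, which is Szeg\H o's condition for $r$ to be the modulus of a function of bounded type. If $E_\ze$ is a short arc of $\T$ centered at $u(\ze)$, we get the Douglas--Rudin theorem \cite{DR} that each unimodular $u$ is a uniform limit of quotients of inner functions. If $E_\ze=\{t\sqrt{u(\ze)}:1\le t\le2\}$, a solution has the form $I_1O/I_2$ with $I_1,I_2$ inner and $O^{\pm1}\in H^\infty$. Hence $u=(I_1^2O)\ov{(I_2^2/O)}$, which is Bourgain's solution \cite{Bo} of the Douglas--Rudin factorization problem.

For smooth families of Jordan curves in $\C$, problem \eqref{eq:RH} is treated in \cite{Sn,F}. For a fixed open target in several variables, it is related to the disc formulas of \cite{P,LS,M}. In Theorem \ref{thm:RH}, no regularity is assumed, either of the sets or of their dependence on $\ze$. Its proof combines the iterated envelopes of Edgar \cite{E} and Bu--Schachermayer \cite{BS} with flows of vector fields, used as in Gromov's sprays \cite{Gr}, and with a Baire category argument of the kind introduced for differential inclusions by Kirchheim \cite{K}.

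Section 2 contains the auxiliary material. Theorem \ref{thm:fermat} is proved in Section 3, by an algebraic construction that is independent of the later sections. Theorem \ref{thm:RH} is proved in Section 4, and its consequences in Section 5.

\section{Preliminaries}

Let $Y$ be a compact Riemann surface with an antiholomorphic involution $\sigma$. We say that $Y$ is {\it dividing} if the fixed set of $\sigma$ separates it into two halves, $Y_+$ and $\sigma(Y_+)$. In other words, $Y$ is the Schottky double of a compact bordered surface. Uniformizing $Y_+$ and reflecting in $\T$, one obtains the following classical facts; see, e.g., \cite[Chapter XI]{T} for the theory of the groups involved.

\begin{lem}\label{lem:unif}
If $Y$ is dividing, there are a discrete group $\Gamma$ of automorphisms of $\D$, with limit set $\mathcal E\subset\T$, and a holomorphic covering $\pi:(\C\cup\{\infty\})\setminus\mathcal E\to Y$ whose fibers are the $\Gamma$-orbits, such that $\pi^{-1}(Y_+)=\D$ and $\pi(1/\ov z)=\sigma(\pi(z))$. Moreover, $m(\mathcal E)=0$, and every orbit in $\D$ satisfies the Blaschke condition.
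\end{lem}

In the rest of this section, $V\subset\PP^N$ is a projective manifold of dimension $\nu$, and $\wh V:=\{x\ne0:[x]\in V\}$. Let $\mathcal O$ be the space of holomorphic maps $\D\to V$ with the topology of locally uniform convergence. It is completely metrizable.

Suppose $F\in\mathcal O$ is of bounded type. Take a lift and divide it by the greatest common inner divisor of its components, and then by the outer function whose modulus is the norm of the lift. We obtain a {\it normalized lift} $f$, whose components have no common inner factor and which satisfies $|f|=1$ a.e. on $\T$. In particular, $f(\D)\subset\wh V$ and $|f|\le1$ on $\D$. Any other lift has the form $\psi f$ with $\psi\in H^\infty$. The number
$$T(F):=-\log|f(0)|\ge0$$
is the {\it characteristic} of $F$. Jensen's inequality for $\psi$ gives
\begin{equation}\label{eq:T}
T(F)\le\int_\T\log|g|\,dm-\log|g(0)|\quad\text{for every lift $g$ of $F$.}
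\end{equation}

\begin{lem}\label{lem:lsc}
Let $F_k\to F$ in $\mathcal O$, where the $F_k$ are of bounded type and $T(F_k)\to\tau<\infty$. Then $F$ is of bounded type and $T(F)\le\tau$. If $T(F)=\tau$, then a subsequence of $\{F_k\}$ converges to $F$ a.e. on $\T$.
\end{lem}

\begin{proof}
After passing to a subsequence, the normalized lifts $f_k$ converge to some $g$, locally uniformly and weakly in $H^2$. We have $|g|\le1$ and $|g(0)|=e^{-\tau}>0$, so $g$ is a lift of $F$. By \eqref{eq:T}, $T(F)\le\tau+\int\log|g|\,dm\le\tau$. Equality forces $|g|=1$ a.e., and then the weak convergence $f_k\to g$ holds in the norm of $H^2$.
\end{proof}

We turn to potential theory. For a function $u$ on $V$, put
$$\wh u(x):=u([x])+\log|x|,\qquad x\in\wh V.$$
Let $\mathcal P(V)$ consist of the functions $u\not\equiv-\infty$ for which $\wh u$ is plurisubharmonic. These are the $\omega$-plurisubharmonic functions of \cite{GZ}, with $\omega$ the Fubini--Study form. Examples are the constants and the functions $(\deg P)^{-1}\log|P|$. The {\it extremal function} of a nonempty compact set $E\subset V$ is
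$$U_E:=\sup\{u\in\mathcal P(V):\ u\le0\text{ on }E\}\ge0,$$
and $U_E^*$ is its upper semicontinuous regularization. Let $\mu$ be the volume measure on $V$, normalized to have mass one.

\begin{lem}\label{lem:pot}
{\rm (a)} There is a constant $C_V$ such that $\max_Vu\le\int_Vu\,d\mu+C_V$ for all $u\in\mathcal P(V)$.
\par{\rm (b)} One has $\sup_VU_E=-\log\capa E$, and this is finite if and only if $E$ is nonpluripolar.
\par{\rm (c)} If $\capa E>0$ and $u\in\mathcal P(V)$ satisfies $u\le U_E^*$ on $E$, then $u\le U_E^*$ on $V$.
\end{lem}

\begin{proof}
For (a) and (b), see Proposition 1.7, Section 4, and Theorems 5.2 and 6.2 in \cite{GZ}. As for (c), we have $U_E^*=U_E$ off a pluripolar set \cite{BT}, and this set lies in $\{v=-\infty\}$ for some $v\in\mathcal P(V)$ with $v\le0$ \cite[Theorem 6.2]{GZ}. Since $U_E=0$ on $E$, the function $(1-\eps)u+\eps v$ is nonpositive on $E$ for $0<\eps<1$, so it is at most $U_E$ on $V$. Hence $u\le U_E$ almost everywhere, and $u\le U_E^*$ everywhere.
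\end{proof}

The next lemma provides a substitute for addition on $\wh V$.

\begin{lem}\label{lem:spray}
There are integers $q,d\ge1$ and a holomorphic map $s(x,t)$ into $\C^{N+1}$, defined for $x\in\C^{N+1}$ and $t\in\C^q$ with $|x|<2$ and $|t|<2$, such that
\par{\rm (a)} $s(x,0)=x$, and $s(x,t)\in\wh V$ whenever $x\in\wh V$;
\par{\rm (b)} $s(\lambda x,t)=\lambda s(x,\lambda^dt)$ for $\lambda\in\T$;
\par{\rm (c)} for $x\in\wh V$, the differential of $t\mapsto s(x,t)$ at $0$ maps $\C^q$ onto the tangent space $T_x\wh V$.
\end{lem}

\begin{proof}
The subspace $T_x\wh V\subset\C^{N+1}$ depends only on $[x]$, and these subspaces form an algebraic vector bundle over $V$. By Serre's theorems, its twist by $\mathcal O_V(d+1)$ is generated by global sections when $d$ is large, and these sections are restrictions of polynomial maps. Thus there are vector fields $\xi_1,\dots,\xi_q$ on $\C^{N+1}$, with homogeneous polynomial coefficients of degree $d+1$, whose span at each $x\in\wh V$ is $T_x\wh V$.

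Let $s(x,t)$ be the image of $x$ under the time-one flow of $\sum t_i\xi_i$. After multiplying the $\xi_i$ by a small constant, this is defined in the stated range. The origin is a stationary point, and $\wh V$ is a closed submanifold of $\C^{N+1}\setminus\{0\}$ to which the fields are tangent. This gives (a). Homogeneity gives (b), and the differential in (c) is $t\mapsto\sum t_i\xi_i(x)$.
\end{proof}

Finally, we need to estimate the capacity of small pieces of a totally real manifold.

\begin{lem}\label{lem:real}
Let $M\subset V$ be a compact set which, near each of its points, coincides with $\R^\nu\subset\C^\nu$ in suitable holomorphic coordinates. For $y\in M$ and $0<\rho\le1$, put $M(y,\rho):=\{y'\in M:\dist(y,y')\le\rho\}$. Then
$$-\log\capa M(y,\rho)\le C\log(2/\rho),$$
with $C$ independent of $y$ and $\rho$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:pot}(b), we have to show that $\max_{M(y,\rho)}u\ge-C\log(2/\rho)$ whenever $u\in\mathcal P(V)$ and $\max_Vu=0$. By compactness, we may work in one fixed chart containing the closed polydisk of radius $4$, in which $M=\R^\nu$ and $y\in[-1,1]^\nu$. On this polydisk there is a bounded smooth function $\chi\le0$, independent of $u$, such that $v:=u+\chi\le0$ is plurisubharmonic.

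Let $b(r)$ be the maximum of $v$ on the closed polydisk of radius $r$ about $y$. Then $b(2)\le0$, while $b(1)\ge-C_1$ by Lemma \ref{lem:pot}(a). Since $b$ is a convex function of $\log r$, it follows that $b(r)\ge-C_1\log_2(2/r)$ for $r\le1$. Next, the harmonic measure of $[-1,1]$ relative to the disk $\{|z|<2\}$ is at least some $\kappa>0$ on $\{|z|\le1\}$. The two-constants theorem, applied in each variable in turn, yields
$$b(r)\le\kappa^\nu\max\{v(y'):\ y'\in y+[-r,r]^\nu\}.$$
This cube lies in $M(y,\rho)$ when $r$ is a small fixed multiple of $\rho$, and $u\ge v$.
\end{proof}

\section{Proof of Theorem \ref{thm:fermat}}

We first cover $X$ by a dividing surface, and then construct the functions $f_j$ as automorphic forms.

\begin{prop}\label{prop:div}
For every smooth projective curve $X$, there is a nonconstant holomorphic map from a dividing Riemann surface onto $X$.
\end{prop}

The surface will be a small perturbation of the union of a curve and its conjugate. In the projective plane this is a classical device of real algebraic geometry. In our situation, the holomorphic $2$-forms obstruct the perturbation, through the residue relations studied in \cite{GH2}, and the curve must be chosen so that the obstructions can cancel.

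\begin{proof}
Let $\ov X\subset\PP^N$ be the complex conjugate curve, and put $S:=X\times\ov X$. The antiholomorphic involution $\sigma(y,y'):=(\ov{y'},\ov y)$ of $S$ has fixed set $M:=\{(y,\ov y):y\in X\}$, a totally real surface. Fix an area form $dA$ on $M$.

Let $L$ be the restriction to $S$ of the line bundle of bidegree $(k,k)$ on $\PP^N\times\PP^N$. We take $k$ so large that $H^1(S,L)=0$ and all sections of $L$ and $L^2$ are given by bihomogeneous polynomials $p(x,x')$. Put $p^\sigma(x,x'):=\ov{p(\ov{x'},\ov x)}$, and call $p$ {\it real} if $p^\sigma=p$. Near $M$, we trivialize $L$ by the real section $(\sum x_ix_i')^k$. A section $p$ of $L$ then restricts to the function $p(x,\ov x)/|x|^{2k}$ on $M$, and $p^\sigma$ restricts to its conjugate. Thus
$$\tfrac i2\,dp\wedge dp^\sigma\big|_M=J_p\,dA,$$
where $J_p$ is the real Jacobian of $p:M\to\C$.

\smallskip{\it Step 1: choice of a curve.} For a holomorphic $2$-form $\Omega$ on $S$, write $\Omega|_M=g_\Omega\,dA$. As $M$ is totally real of maximal dimension, $g_\Omega\equiv0$ only if $\Omega=0$. These forms make up a finite-dimensional space, so there is $\delta>0$ such that
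$$|g_\Omega(a)-g_\Omega(b)|<\tfrac12\max|g_\Omega|$$
whenever $\Omega\ne0$ and $a,b\in M$ are at distance less than $\delta$. Call a subset of $M$ {\it $\delta$-dense} if it meets every open ball of radius $\delta$. Looking near a maximum point of $|g_\Omega|$, we see that
\begin{equation}\label{eq:nets}
\begin{gathered}
\text{if $g_\Omega\ge0$ on one $\delta$-dense set and $g_\Omega\le0$ on another,}\\
\text{then $\Omega=0$.}
\end{gathered}
\end{equation}

Take a smooth function $M\to\C$ whose zeros with positive Jacobian form a $\delta$-dense set, and whose zeros with negative Jacobian do as well. This property survives $C^1$-small perturbations. The functions $x_i\ov x_j/|x|^2$ embed $M$ in a Euclidean space and form a self-conjugate family, so polynomials in them are dense in $C^1(M)$. Hence, for large $k$, some section $p$ of $L$ has the same property.

By Bertini's theorem, for all pairs of sections of $L$ outside a proper algebraic subset of $H^0(S,L)^2$, the two zero curves are smooth, connected and transversal. The pairs $(p,p^\sigma)$ constitute a real form of this vector space. After a small change of $p$, we may therefore assume that $C:=\{p=0\}$ and $\sigma(C)=\{p^\sigma=0\}$ are smooth connected curves that meet transversally. Put
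$$\Sigma:=C\cap\sigma(C),\qquad\Sigma_r:=\Sigma\cap M=C\cap M,\qquad\Sigma_c:=\Sigma\setminus M,$$
and fix trivializations of $L$ near the points of $\Sigma_c$ too.

\smallskip{\it Step 2: the obstructions.} By a {\it relation} we mean a family $(c_a)_{a\in\Sigma}$ such that $\sum_ac_at(a)=0$ for all $t\in H^0(S,L^2)$. The global residue theorem \cite[Chapter 5]{GH1}, applied to the forms $t\Omega/(pp^\sigma)$, shows that each holomorphic $2$-form $\Omega$ gives a relation
$$c_a=\frac{\Omega}{\frac i2\,dp\wedge dp^\sigma}(a),\qquad a\in\Sigma.$$
For $a\in\Sigma_r$ we have $c_a=g_\Omega(a)/J_p(a)$. By \eqref{eq:nets} and the choice of $p$, if $c_a\ge0$ for all $a\in\Sigma_r$, then $\Omega=0$. In particular, the map $\Omega\mapsto(c_a)$ is injective.

On the other hand, the space of relations has dimension at most $\dim H^1(S,\mathcal I_\Sigma\otimes L^2)$, where $\mathcal I_\Sigma$ is the ideal sheaf of $\Sigma$. The Koszul sequence
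$$0\to\mathcal O_S\to L\oplus L\to\mathcal I_\Sigma\otimes L^2\to0$$
and the vanishing of $H^1(S,L)$ bound this by $\dim H^2(S,\mathcal O_S)$, which is the dimension of the space of holomorphic $2$-forms. Hence every relation comes from some $\Omega$. We conclude that {\it no nonzero relation is nonnegative on $\Sigma_r$.}

This has two consequences. First, the evaluations at the points of $\Sigma_c$ are linearly independent on $H^0(S,L^2)$. Second, there is a real section $t$ of $L^2$ with
\begin{equation}\label{eq:t}
t=0\ \text{ on }\Sigma_c,\qquad t>0\ \text{ on }\Sigma_r.
\end{equation}
Indeed, otherwise the separation theorem in $\R^{\Sigma_r}$ provides numbers $c_a\ge0$, not all zero, such that $\sum_{a\in\Sigma_r}c_at(a)=0$ for every real $t$ vanishing on $\Sigma_c$. Since $\Sigma_c$ is $\sigma$-invariant, the same holds for every complex $t$ vanishing there. Then $(c_a)$ extends to a relation, a contradiction.

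\smallskip{\it Step 3: perturbation.} Each $a\in\Sigma$ is a nondegenerate critical point of $Q_0:=pp^\sigma$. A section $Q$ of $L^2$ close to $Q_0$ therefore has a unique critical point near $a$. The critical value $\beta_a(Q)$ is holomorphic in $Q$, vanishes at $Q_0$, and its differential there is the evaluation at $a$. By Step 2, the equations $\beta_a(Q)=0$, $a\in\Sigma_c$, define a manifold near $Q_0$, whose tangent space consists of the sections vanishing on $\Sigma_c$. These equations say that $\{Q=0\}$ has a singular point near each point of $\Sigma_c$, so the manifold is invariant under $Q\mapsto Q^\sigma$. It thus contains a smooth path of real sections
$$Q_\eps=pp^\sigma-\eps t+O(\eps^2),$$
with $t$ as in \eqref{eq:t}.

Consider the curve $\{Q_\eps=0\}$ for small $\eps>0$. Outside small fixed neighborhoods of the points of $\Sigma$, it consists of two disjoint pieces, which are small deformations of the corresponding pieces of $C$ and $\sigma(C)$. Near a point of $\Sigma_c$ it has two transversal branches, one close to $C$ and the other close to $\sigma(C)$. Near $a\in\Sigma_r$, we apply the Morse lemma with parameters, which respects real structures. It gives holomorphic coordinates $(\xi,\eta)$, close to $(p,p^\sigma)$, in which $\sigma(\xi,\eta)=(\ov\eta,\ov\xi)$ and
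$$Q_\eps=\xi\eta-r_a^2,\qquad r_a^2=\eps t(a)+O(\eps^2)>0.$$
Here the curve is an annulus. The fixed points of $\sigma$ on it form the circle $|\xi|=|\eta|=r_a$, which separates the part close to $C$ from the part close to $\sigma(C)$.

Let $Y$ be the normalization of $\{Q_\eps=0\}$, in which the branches near $\Sigma_c$ are pulled apart. Topologically, $Y$ is obtained from the disjoint union of $C$ and $\sigma(C)$ by removing small disks about the points of $\Sigma_r$ and gluing the resulting circles in pairs. The involution fixes these circles and interchanges the two halves, so $Y$ is dividing. Finally, $\{Q_\eps=0\}$ meets every curve $\{y\}\times\ov X$, because $L$ has positive degree on it. Hence the projection $Y\to X$ is onto.
\end{proof}

{\it Proof of Theorem \ref{thm:fermat}.} Write the map of Proposition \ref{prop:div} as $[r_0:\dots:r_N]$, with $r_j$ meromorphic on $Y$. Let $\Gamma$, $\mathcal E$ and $\pi$ be as in Lemma \ref{lem:unif}, and fix an integer $k\ge\alpha$.

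Choose a finite set $A\subset Y_+\setminus\{\pi(0)\}$. If $A$ has sufficiently many points, the Riemann--Roch theorem gives a nonzero meromorphic section $\tau$ of the $k$th power of the tangent bundle of $Y$ with the following two properties. Each $r_j\tau$ has at most simple poles, all lying in $\sigma(A)$, and each $r_j\tau$ vanishes to order at least $2k+1$ at $\pi(\infty)$. Define $f_j$ by writing the pullback of $r_j\tau$ under $\pi$ as $f_j(z)(\partial/\partial z)^k$. Then $[f_0:\dots:f_N]$ is a nonconstant map into $X$, and
\begin{equation}\label{eq:auto}
f_j\circ\gamma=f_j\cdot(\gamma')^k,\qquad\gamma\in\Gamma.
\end{equation}
Put $\mathcal Z:=\pi^{-1}(A)\subset\D\setminus\{0\}$. Off $\mathcal E$, the function $f_j$ is holomorphic except for at most simple poles at the points $1/\ov z$, $z\in\mathcal Z$. Also, $f_j(\infty)=0$, because $\partial/\partial z$ has a double zero at infinity.

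Let $B$ be the Blaschke product with simple zeros $\mathcal Z$. Its boundary spectrum lies in $\mathcal E$. Since $\mathcal Z$ is $\Gamma$-invariant, each $B\circ\gamma$ is a unimodular multiple of $B$. The function $|B'(z)|(1-|z|^2)$ is therefore constant on each of the finitely many orbits that make up $\mathcal Z$, and so $B$ is interpolating.

Now set
$$g_j(z):=z^{-1}B(z)\ov{f_j(1/\ov z)},\qquad h_j(z):=z^{2k+1}g_j(z).$$
These functions are holomorphic on a neighborhood of $(\D\cup\T)\setminus\mathcal E$, and $g_j=\ov z\ov{f_j}B$ on $\T\setminus\mathcal E$. From \eqref{eq:auto} and the identity $|\gamma(z)|^2|\gamma'(1/\ov z)|=|z|^2|\gamma'(z)|$, we get
\begin{equation}\label{eq:auto2}
|h_j\circ\gamma|=|h_j|\,|\gamma'|^k,\qquad\gamma\in\Gamma.
\end{equation}
As $Y$ is compact, some compact subset of $(\D\cup\T)\setminus\mathcal E$ meets every orbit in $\D$. The derivatives
$$|\gamma'(z)|=\frac{1-|b|^2}{|1-\ov bz|^2},\qquad b=\gamma^{-1}(0),$$
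are uniformly bounded on this subset, since the points $b$ cluster only on $\mathcal E$. By \eqref{eq:auto} and \eqref{eq:auto2}, $f_j$ and $h_j$ are bounded on $\D$, and hence so is $g_j$. Because $m(\mathcal E)=0$, this means that $f_j\in K^\infty_B$ and $\wt f_j=g_j$.

Finally, \eqref{eq:auto2} shows that $|h_j(z)|(1-|z|^2)^{-k}$ is constant on orbits. Therefore $|\wt f_j(z)|=O((1-|z|)^k)$ for $z\in\mathcal Z$, and Theorem A gives $f_j\in\Lambda^\alpha$. The assertion about \eqref{eq:fermat} follows by taking $X=\{x_0^n+x_1^n=x_2^n\}$.
\qed

\medskip{\it Remark.} The Fermat cubic is isomorphic to $\C/(\Z+e^{i\pi/3}\Z)$, which is covered by $Y=\C/(\Z+i\sqrt3\,\Z)$. This torus is dividing under complex conjugation, and $Y_+$ is an annulus. The group $\Gamma$ is then cyclic and $\mathcal E$ consists of two points. Thus, for $n=3$, a two-point boundary spectrum already allows nontrivial solutions of \eqref{eq:fermat}.

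\section{Proof of Theorem \ref{thm:RH}}

The implication (b)$\Rightarrow$(c) follows by taking $F_0$ constant and $B(z)=z$, and (c)$\Rightarrow$(d) is clear. Two lemmas are needed for (a)$\Rightarrow$(b).

With $s$ as in Lemma \ref{lem:spray}, and for a real function $\ph\in C(V)$, define
$$(R\ph)([x]):=\min_{a\in\C^q,\ |a|\le1}\ \int_\T\wh\ph\big(s(x,wa)\big)\,dm(w),\qquad x\in\wh V,\ |x|=1.$$
By Lemma \ref{lem:spray}(b), the right side depends only on $[x]$. The operator $R$ maps $C(V)$ to itself and preserves order. Moreover,
$$\min\ph\le R\ph\le\ph.$$
The upper bound comes from $a=0$, and the lower bound from the subharmonicity of $w\mapsto\log|s(x,wa)|$. The iterates $R^k\ph$ thus decrease to a bounded upper semicontinuous function, which we denote by $R^\infty\ph$.

\begin{lem}\label{lem:psh}
One has $R^\infty\ph\in\mathcal P(V)$.
\end{lem}

\begin{proof}
Put $u:=R^\infty\ph$. By monotone convergence,
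\begin{equation}\label{eq:submean}
\wh u(x)\le\int_\T\wh u\big(s(x,wa)\big)\,dm(w),\qquad x\in\wh V,\ |x|=1,\ |a|\le1.
\end{equation}
Suppose a $C^2$ function $\chi$ majorizes $\wh u$ near a point $x\in\wh V$, with equality at $x$. We claim that the Levi form of $\chi$ at $x$ is nonnegative. Since dilations change $\wh u$ by constants, we may assume $|x|=1$. By \eqref{eq:submean}, the means of $w\mapsto\chi(s(x,wa))$ over small circles about $0$ are at least its value at $0$. Its Laplacian at $0$ is then nonnegative, and the claim follows from Lemma \ref{lem:spray}(c).

It is a standard fact that this property implies plurisubharmonicity; here is the argument. If $\wh u$ is not plurisubharmonic, there are local coordinates $(z_1,z')$, a closed disk $D$ and a harmonic polynomial $H$ such that the maximum of $\wh u(z_1,0)-H(z_1)$ over $D$ exceeds its maximum over $\partial D$. For small $\delta,r>0$ and large $A$, the function
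$$\wh u-\big(H(z_1)-\delta|z_1|^2+A|z'|^2\big)$$
then attains its maximum over $D\times\{|z'|\le r\}$ at an interior point. This contradicts the claim, since the subtracted function has negative Levi form in the $z_1$ direction.
\end{proof}

Let $\mathcal C$ be the class of families $\ph=\{\ph_\ze\}_{\ze\in\T}$ of real functions in $C(V)$ such that $\ph_\ze(y)$ is measurable in $\ze$ for each $y$, and $\max_V|\ph_\ze|$ is integrable. We let $R$ and $R^\infty$ act on each $\ph_\ze$ separately. Then $R$ maps $\mathcal C$ to itself, because the minimum may be replaced by an infimum over a countable set. For $F$ of bounded type, put
$$I(F,\ph):=T(F)+\int_\T\ph_\ze(F(\ze))\,dm(\ze).$$
We use the same notation when $\ph$ is a decreasing limit of elements of $\mathcal C$.

\begin{lem}\label{lem:move}
Let $F$ be of bounded type, $B$ a Blaschke product, $\ph\in\mathcal C$ and $\eps>0$. Every neighborhood of $F$ in $\mathcal O$ contains a map $G$ of bounded type such that $G\equiv F\pmod B$ and
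$$I(G,\ph)<I(F,R^\infty\ph)+\eps.$$
\end{lem}

\begin{proof}
It is enough to prove this with $R$ in place of $R^\infty$. Indeed, $I(F,R^l\ph)\to I(F,R^\infty\ph)$ as $l\to\infty$, and we can apply the one-step statement successively to $R^{l-1}\ph,\dots,R\ph,\ph$.

Let $f$ be the normalized lift of $F$. The function
$$\Psi(\ze,a):=\int_\T\wh{\ph_\ze}\big(s(f(\ze),wa)\big)\,dm(w),\qquad|a|\le1,$$
is measurable in $\ze$, continuous in $a$, and bounded in modulus by $\max|\ph_\ze|$ plus a constant. Fix a dense sequence in the closed unit ball of $\C^q$, and let $a(\ze)$ be its first term with $\Psi(\ze,a(\ze))<(R\ph_\ze)(F(\ze))+\eps$. The Fej\'er means of the measurable function $a(\cdot)$ take values in the same ball and converge to it a.e. So there is a $\C^q$-valued trigonometric polynomial $p$ with $|p|\le1$ on $\T$ and
\begin{equation}\label{eq:p}
T(F)+\int_\T\Psi(\ze,p(\ze))\,dm(\ze)<I(F,R\ph)+\eps.
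\end{equation}

For large $k$, the function $h_k:=z^kpB$ is holomorphic on $\D$, divisible by $zB$, and satisfies $|h_k|\le1$. Also, $h_k\to0$ locally uniformly. For $w\in\T$, define
$$g_{k,w}(z):=s\big(f(z),wh_k(z)\big),\qquad G_{k,w}:=[g_{k,w}].$$
Then $g_{k,w}$ is a bounded holomorphic map of $\D$ into $\wh V$, and $g_{k,w}(0)=f(0)$. Furthermore, $G_{k,w}\equiv F\pmod B$, and $G_{k,w}$ lies in the given neighborhood for all $w$ once $k$ is large. By \eqref{eq:T},
$$I(G_{k,w},\ph)\le T(F)+\int_\T\wh{\ph_\ze}\big(s(f(\ze),w\ze^kB(\ze)p(\ze))\big)\,dm(\ze).$$
Since $|\ze^kB(\ze)|=1$ a.e., the average of the right side over $w\in\T$ equals the left side of \eqref{eq:p}. Hence $G=G_{k,w}$ has the required properties for some $w$.
\end{proof}

{\it Proof of} (a)$\Rightarrow$(b). Changing the family on a null set, we may assume that $\capa E_\ze>0$ for all $\ze$. Write $U_\ze:=U_{E_\ze}$, and put
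$$\ph^j_\ze(y):=\sup_{y'\in V}\big(U_\ze(y')-j\dist(y,y')\big),\qquad j=1,2,\dots.$$
These functions are Lipschitz in $y$ and decrease to $U_\ze^*$. By Lemma \ref{lem:pot}(b), they lie between $0$ and $-\log\capa E_\ze$. To check measurability in $\ze$, note that $U_E=\sup_u(u-\max_Eu)$, the supremum being over the bounded $u\in\mathcal P(V)$, and that $\max_Eu$ is upper semicontinuous in $E$ for the Hausdorff metric. Thus $\ph^j_\ze(y)$, and likewise $-\log\capa E_\ze$, is a lower semicontinuous function of the set $E_\ze$. By (a), it follows that $\ph^j\in\mathcal C$.

For $F$ of bounded type, define
$$J(F):=I(F,\{U_\ze^*\})\ge T(F),\qquad D(F):=\int_\T\dist(F(\ze),E_\ze)\,dm(\ze).$$
Fix a number $c>J(F_0)$. Let $\mathcal S$ be the set of maps $F$ of bounded type with $F\equiv F_0\pmod B$ and $J(F)<c$, and let $\mathcal X$ be its closure in $\mathcal O$. Each $F\in\mathcal X$ satisfies $F\equiv F_0\pmod B$. By Lemma \ref{lem:lsc}, each is of bounded type, and $T:\mathcal X\to[0,c]$ is lower semicontinuous. We shall show that the Zariski dense solutions of \eqref{eq:RH} form a residual subset of $\mathcal X$. Since $\mathcal X$ is completely metrizable and contains $F_0$, this will prove (b).

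\smallskip{\it Step 1: for each $A>0$, the maps $G\in\mathcal S$ with $D(G)<c/A$ are dense in $\mathcal X$.} Put
$$\psi^j_\ze:=\ph^j_\ze+A\dist(\cdot,E_\ze).$$
By Lemma \ref{lem:psh}, the nonnegative functions $R^\infty\psi^j_\ze$ lie in $\mathcal P(V)$. As $j\to\infty$, they decrease to some $u_\ze\in\mathcal P(V)$. On $E_\ze$ we have $u_\ze\le\lim_j\psi^j_\ze=U_\ze^*$, so Lemma \ref{lem:pot}(c) gives $u_\ze\le U_\ze^*$ on all of $V$. Thus, for $F\in\mathcal S$,
$$\lim_{j\to\infty}I(F,R^\infty\psi^j)\le J(F)<c.$$
For a large $j$, Lemma \ref{lem:move} now provides maps $G\equiv F\pmod B$, arbitrarily close to $F$, such that
$$J(G)+A\,D(G)\le I(G,\psi^j)<c.$$
These maps lie in $\mathcal S$ and satisfy $D(G)<c/A$.

\smallskip{\it Step 2: the solutions are residual in $\mathcal X$.} A finite lower semicontinuous function on a complete metric space is continuous at the points of a residual set. Let $F\in\mathcal X$ be a point of continuity of $T$. By Step 1, there are $F_k\in\mathcal S$ with $F_k\to F$ and $D(F_k)\to0$. Then $T(F_k)\to T(F)$, so by Lemma \ref{lem:lsc} a subsequence converges to $F$ a.e. on $\T$. Hence $D(F)=0$, which is \eqref{eq:RH}.

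\smallskip{\it Step 3: the Zariski dense maps are residual in $\mathcal X$.} Let $\mathcal H_k$ be the space of restrictions to $\wh V$ of homogeneous polynomials of degree $k$, and let $n_k$ be its dimension. Let $\mathcal X_k$ be the set of $F\in\mathcal X$ such that no nonzero element of $\mathcal H_k$ vanishes on $F(\D)$. This set is open, because the unit sphere of $\mathcal H_k$ is compact. It remains to show that it is dense.

Take $F\in\mathcal S$, with normalized lift $f$, and distinct points $b_1,\dots,b_{n_k}\in\D$ at which $B\ne0$. For a $\C^q$-valued polynomial $p$ of degree less than $n_k$ with small coefficients, put $F_p:=[s(f,Bp)]$. As $p\to0$, the lifts $s(f,Bp)$ tend to $f$ uniformly on $\D$. From \eqref{eq:T}, the upper semicontinuity of $U_\ze^*$ and Fatou's lemma, we get $\limsup J(F_p)\le J(F)$. So $F_p\in\mathcal S$ for small $p$.

By Lemma \ref{lem:spray}(c), as $p$ ranges over any neighborhood of $0$, the tuples $(F_p(b_1),\dots,F_p(b_{n_k}))$ cover a nonempty open subset of $V^{n_k}$. The tuples on which some nonzero element of $\mathcal H_k$ vanishes form a proper analytic subset of $V^{n_k}$. Hence $F_p\in\mathcal X_k$ for some arbitrarily small $p$.
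\qed

\medskip{\it Proof of} (d)$\Rightarrow$(a). We compare capacity with Vandermonde determinants, in the manner of Levenberg and Taylor \cite{LT}. Let $P_1,\dots,P_{n_k}$ be an orthonormal basis of $\mathcal H_k$ for the norm $\|P\|_2:=(\int_V|P|^2d\mu)^{1/2}$. For $E\subset V$, put
$$\delta_k(E):=\frac1{kn_k}\log\sup\left|\det\big(P_i(x^{(j)})\big)_{i,j=1}^{n_k}\right|,$$
the supremum being over unit vectors $x^{(j)}$ with $[x^{(j)}]\in E$. This does not depend on the choice of the orthonormal basis. The mean square of the determinant over $V^{n_k}$ is $n_k!$, so $\delta_k(V)\ge0$.

Let $V_A$ be the set of values $F(0)$ of solutions with $T(F)\le A$. A countable union of pluripolar sets is pluripolar, so by (d) there is an $A$ for which the closure of $V_A$ has capacity $\kappa>0$. Applying \eqref{eq:cap} to the determinant, in one variable at a time, we get $\delta_k(V_A)\ge\log\kappa$.

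Let $f^{(1)},\dots,f^{(n_k)}$ be normalized lifts of solutions with characteristic at most $A$. The function $\det(P_i(f^{(j)}))$ is in $H^\infty$, and its modulus at almost every $\ze\in\T$ is at most $\exp(kn_k\delta_k(E_\ze))$. Also, $|f^{(j)}(0)|\ge e^{-A}$. We apply Jensen's inequality and take the supremum over all choices of the solutions, to obtain
\begin{equation}\label{eq:lower}
\int_\T\delta_k(E_\ze)\,dm(\ze)\ge\delta_k(V_A)-A\ge\log\kappa-A.
\end{equation}

We now estimate $\delta_k$ from above. By Lemma \ref{lem:pot}(a), each nonzero $Q\in\mathcal H_k$ satisfies
\begin{equation}\label{eq:sup}
\log\|Q\|_V\le\int_V\log|Q|\,d\mu+C_Vk\le\log\|Q\|_2+C_Vk.
\end{equation}
Thus $\delta_k(V)\le C_V+k^{-1}\log n_k$. For large $k$, the number $n_k$ is a polynomial in $k$ of degree $\nu=\dim V$, so the $\delta_k$ are uniformly bounded above.

Fix a compact set $E\subset V$ and $P\in\mathcal H_l$ with $l\ge1$ and $\|P\|_V=1$. Put $j:=\lfloor k/(2l)\rfloor$. Suppose that $Q=P^jQ_1$, where $Q_1\in\mathcal H_{k-jl}$ and $\|Q\|_2=1$. Applying \eqref{eq:sup} to $Q_1$, $P$ and $Q$, we find that
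$$\log\|Q_1\|_V\le\int_V\log|Q|\,d\mu-j\int_V\log|P|\,d\mu+C_V(k-jl)\le C_Vk.$$
Hence $\|Q\|_E\le\|P\|_E^j\,e^{C_Vk}$. Choose the orthonormal basis so that its first $n_{k-jl}$ elements span $P^j\mathcal H_{k-jl}$. Expanding the determinant, we get
$$\delta_k(E)\le C_V+\frac{\log n_k}k+\frac{j\,n_{k-jl}}{k\,n_k}\log\|P\|_E.$$
As $k\to\infty$, we have $j/k\to1/(2l)$ and $n_{k-jl}/n_k\to2^{-\nu}$. Passing to the limit and then taking the infimum over $P$ gives
$$\limsup_{k\to\infty}\delta_k(E)\le C_V+2^{-\nu-1}\log\capa E.$$
Together with \eqref{eq:lower} and Fatou's lemma, this yields
$$\log\kappa-A\le C_V+2^{-\nu-1}\int_\T\log\capa E_\ze\,dm(\ze),$$
and (a) follows.
\qed

\section{Proofs of Theorem \ref{thm:interp} and Corollary \ref{cor:ideal}}

The idea is that a map, paired with the reflection of its pseudocontinuation, solves a Riemann--Hilbert problem in $V\times\ov V$.

\medskip{\it Proof of Theorem \ref{thm:interp}.} Let $\ov V$ be the complex conjugate of $V$. We regard $W:=V\times\ov V$ as a projective manifold by means of the Segre embedding $([x],[x'])\mapsto[(x_ix_j')_{i,j}]$. Put $M:=\{(y,\ov y):y\in V\}$. If $t$ is a system of local coordinates on $V$, then $t'(y'):=\ov{t(\ov{y'})}$ is one on $\ov V$, and $M$ is the set where $t+t'$ and $i(t-t')$ are real. So Lemma \ref{lem:real} applies to $M\subset W$.

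The sets
$$E_\ze:=\{(y,\ov y):\ y\in V,\ \dist(y,\Phi(\ze))\le\rho(\ze)\}$$
form a measurable family, since their distance from a fixed point is a lower semicontinuous function of $(\Phi(\ze),\rho(\ze))$. The map $y\mapsto(y,\ov y)$ is bi-Lipschitz, so Lemma \ref{lem:real} and the hypothesis $\log\rho\in L^1$ show that this family satisfies condition (a) of Theorem \ref{thm:RH} in $W$.

Apply part (b) of that theorem to $(F_0,G_0)$, where $G_0:\D\to\ov V$ is constant. We get a Zariski dense solution $(F,G):\D\to W$ with $F\equiv F_0\pmod B$ and with $F$ as close to $F_0$ as we wish. Then $F$ is Zariski dense in $V$, it satisfies \eqref{eq:near}, and $G=\ov F$ a.e. on $\T$.

It remains to check that $F$ is pseudocontinuable. A lift of $(F,G)$ is a matrix of rank one with entries in $H^\infty$. A nonzero column $f$ of it is a lift of $F$, and a nonzero row $g$ is a lift of $G$. Fix $i$ with $f_i\ne0$ and put $r_j:=f_j/f_i$. Since $G=\ov F$ on $\T$, we have $g_i\ne0$ and $\ov{r_j}=g_j/g_i$ there. Consequently, the functions
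$$v_j:=\frac{r_j}{|r_0|^2+\dots+|r_N|^2}$$
and their conjugates agree a.e. on $\T$ with quotients of $H^\infty$ functions. They are bounded on $\T$, because $r_i=1$. By inner--outer factorization, there is an inner function $\Theta$ such that $\Theta v_j$ and $\Theta\ov{v_j}$ lie in $H^\infty$ for all $j$. Put $h_j:=\Theta v_j$ and $\theta:=z\Theta^2$. Then $\ov z\ov{h_j}\theta=\Theta\ov{v_j}\in H^\infty$, so $(h_0,\dots,h_N)$ is a lift of $F$ with components in $K^\infty_\theta$.
\qed

\medskip{\it Proof of Corollary \ref{cor:ideal}.} Let $Z\subset\PP^N$ be the zero set of $\mathfrak p$. If $Z$ is empty or a point, constant functions and $\theta(z)=z$ will do. Otherwise, Hironaka's resolution theorem provides a projective manifold $V$ and a surjective morphism $V\to Z$. On a dense Zariski open subset of $V$, this morphism has the form $[Q_0:\dots:Q_N]$, with homogeneous polynomials $Q_j$ of a common degree $k\ge1$.

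By Theorem \ref{thm:interp}, there is a Zariski dense map $[h]:\D\to V$ such that the components of $h$ lie in some $K^\infty_\theta$. Put $f_j:=Q_j(h)$. A product of $k$ functions from $K^\infty_\theta$ belongs to $K^\infty_{\theta^k}$, and therefore so does each $f_j$. For a homogeneous polynomial $P$, Zariski density shows that $P(f_0,\dots,f_N)=0$ if and only if $P(Q_0,\dots,Q_N)$ vanishes on $V$. This happens exactly when $P$ vanishes on $Z$, that is, when $P\in\mathfrak p$.
\qed

\medskip{\it Remark.} In the proof of Theorem \ref{thm:interp}, the pseudocontinuation of $F$ is the map $z\mapsto\ov{G(1/\ov z)}$, and $G_0$ could have been any map of bounded type. Thus the interpolation and approximation can be carried out on both sides of $\T$ at once, with unrelated data inside and outside the disk.

\end{document}
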